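# Sharp Structure of the Green Function of the Fokker–Planck Equation with Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper and lower bounds for the Green function of the kinetic Fokker–Planck equation with velocity potential $\langle v\rangle^\gamma/\gamma$. They hold for every $\gamma>0$, in every dimension and for all values of the variables, and their exponents agree up to a factor $1\pm\varepsilon$. The exponent is the least action of a velocity path, whose size we compute. As a consequence, the pointwise estimates of Lin, Wang and Wu are replaced by optimal ones, with or without a velocity weight on the data.

## 1. Introduction

### 1.1. The model

Let $d\ge1$, $\gamma>0$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. We consider
$$\partial_tF+v\cdot\nabla_xF=\nabla_v\cdot(\nabla_vF+F\nabla\Phi),\qquad \Phi=\tfrac1\gamma\langle v\rangle^\gamma+\Phi_0,\qquad x,v\in\mathbb R^d,$$
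where $\Phi_0$ is chosen so that $\varphi=e^{-\Phi/2}$ has $L^2$ norm one. The substitution $F=\varphi^2+\varphi f$ gives
$$\partial_tf+v\cdot\nabla_xf=Lf:=\Delta_vf-\psi f,\qquad \psi=\tfrac14|\nabla\Phi|^2-\tfrac12\Delta\Phi. \tag{1.1}$$
The function $\psi$ is bounded below, and $\psi\sim|v|^{2\gamma-2}/4$ at infinity. The Green function $G$ is defined by
$$f(t,x,v)=\iint G(t,x-y,v,w)f_0(y,w)\,dy\,dw .$$
On $\mathcal D=\{g\in H^1:\langle v\rangle^{\gamma-1}g\in L^2\}$, the Dirichlet form and the diffusion coefficient are
$$\mathcal E(g)=\int|\nabla g|^2+\psi g^2=\int|\nabla(g/\varphi)|^2\varphi^2,\qquad a=\sup_{\mathcal E(g)>0}\frac{|\int v\varphi g\,dv|^2}{\mathcal E(g)} .$$

### 1.2. Main theorem

We write $|\cdot|_2$ for the norm of $L^2_v$, $\|\cdot\|$ for the norm of $L^2_{x,v}$, and $B_r$ for the ball of radius $r$ about the origin. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to constant factors.

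Define an effective potential by
$$W(u)=\begin{cases}\inf\{\mathcal E(g):\ g\in\mathcal D,\ |g|_2=1,\ \int vg^2dv=u\},&\gamma\ge3/2,\\[1mm] \tfrac14|u|^2\big(a^{1/(2-\gamma)}+|u|^2\big)^{\gamma-2},&0<\gamma<3/2.\end{cases}$$
In both cases $W(u)\approx|u|^2\langle u\rangle^{2\gamma-4}$, by Lemma 4. A path $V\in H^1(0,t;\mathbb R^d)$ is *admissible* for $(t,x,v,w)$ if $V(0)=w$, $V(t)=v$ and its displacement $\int_0^tV$ equals $x$. Put
$$A(V)=\int_0^t\Big(\tfrac14|V'|^2+W(V)\Big)ds,\qquad S(t,x,v,w)=\inf_{V\text{ admissible}}A(V),$$
$$P=t^{-2d}\ \text{ if }t\le\langle w\rangle^2,\qquad P=t^{-d/2}\ \text{ if }t>\langle w\rangle^2 .$$

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is $C=C(d,\gamma,\varepsilon)$ such that, for all $t>0$ and $x,v,w\in\mathbb R^d$,*
$$C^{-1}Pe^{-(1+\varepsilon)S}\le G(t,x,v,w)\le CPe^{-(1-\varepsilon)S}.$$

To describe $S$, let $u=x/t$ and $R=|u|+|v|+|w|$, and set
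$$Q=\frac{|v-w|^2}{4t}+\frac3t\Big|u-\frac{v+w}2\Big|^2,\qquad J=\begin{cases}tW(u),&\gamma\ge3/2,\\ \min\{|x|^2/t,\ |x|^{\frac\gamma{3-\gamma}}\},&\gamma<3/2,\end{cases}$$
$$Z=R^2/t+|v|^\gamma+|w|^\gamma+J,\qquad \mathcal F=\{|v-u|+|w-u|\le|u|/2\}.$$

**Theorem 2.** *Outside $\mathcal F$ we have $1+S\approx1+Z$. In $\mathcal F$ we have $1+S\approx1+\min\{Z,\ Q+tW(u)\}$.*

We now pass to the setting of [LWW]. For $\alpha\ge0$ let
$$N_\alpha(t,x)=\sup\big\{|f(t,x)|_2:\ f_0(y,\cdot)=0\text{ for }|y|\ge1,\ \|e^{\alpha\langle v\rangle^\gamma}f_0\|\le1\big\}.$$
The notation $N\asymp H_c$ means $H_{c_2}\lesssim N\lesssim H_{c_1}$ for some $c_1,c_2>0$.

**Theorem 3.**

1. *If $\gamma\ge3/2$ and $t\ge1$, then for every $\varepsilon\in(0,1)$,*
$$t^{-d/2}e^{-(1+\varepsilon)tW(x/t)}\lesssim N_0(t,x)\lesssim t^{-d/2}e^{-(1-\varepsilon)tW(x/t)}.$$
2. *If $0<\gamma<3/2$ and $t\ge1$, then*
$$N_0(t,x)\asymp t^{-d/2}e^{-cJ}+t^{-3d/2}e^{-ctW(x/t)}.$$
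3. *If $0<\gamma<3/2$, $\alpha>0$ and $t\ge1$, then*
$$N_\alpha(t,x)\asymp t^{-d/2}e^{-c(J+|x/t|^\gamma)}.$$
4. *If $\gamma>0$, $\alpha\ge0$ and $0<t\le1$, then, with $\bar u=(|x|-1)_+/t$,*
$$N_\alpha(t,x)\lesssim t^{-3d/4}e^{-c(tW(\bar u)+\alpha\bar u^\gamma)}.$$

### 1.3. Review of previous works and significant points of the paper

The closest work is that of Lin, Wang and Wu [LWW], which gives upper bounds for $d=3$. For $|x|\lesssim t$ they found a Gaussian wave when $\gamma\ge3/2$, an algebraic wave when $1\le\gamma<3/2$, and the rate $t^{-3/2}$ for weighted data when $\gamma<1$. Outside this cone they obtained $e^{-c(|x|+t)}$ for $\gamma\ge3/2$, and $e^{-c(|x|+t)^{\gamma/(3-\gamma)}}$ for $\gamma<3/2$ and weighted data. Theorem 3 contains these bounds and adds the following.

- The diffusion wave is Gaussian for every $\gamma>0$. For $\gamma<3/2$ it turns into a stretched exponential at $|x|=t^{(3-\gamma)/(6-3\gamma)}$, and the exponent $\gamma/(3-\gamma)$ is optimal.
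- For $\gamma>3/2$ the decay outside the cone is faster than exponential. For $\gamma\ge3/2$ the constant in the exponent is identified everywhere.
- The rate $t^{-d/2}$ needs no velocity weight for any $\gamma$. Without a weight, $N_0(t,x)\to0$ as $|x|\to\infty$ if and only if $\gamma>1$.

For $\gamma=2$ the Green function is an explicit Gaussian; see [BDMMS]. Decay in $L^2$ for $\gamma<1$ is studied in [BDLS]. Two-sided bounds for kinetic equations with drifts of at most linear growth appear in [DM, CMPZ]. They hold on bounded time intervals and have different constants in the two exponents. Gaddy [G] gives upper bounds for all times when the friction is linear. Without the transport term, global two-sided bounds for Schrödinger heat kernels appear in [BK, CW], and the use of an action to estimate such kernels goes back to Li and Yau [LY].

Stretched exponential tails caused by one large excursion were predicted for time averages of the Ornstein–Uhlenbeck process in [NT]. They were proved for a class of one-dimensional diffusions in [BBLZ]. These are statements about tail probabilities along one scaling, whereas Theorem 1 concerns the density and is uniform in all variables.

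We do not determine the corrections hidden in the factor $e^{\pm\varepsilon S}$, and our constant $C(d,\gamma,\varepsilon)$ is not explicit.

### 1.4. Method of proof and plan of the paper

Section 2 collects properties of $L$, $S$ and $G$, proves Theorem 2, and divides the variables into four regions. Section 3 treats the two regions in which $G$ can be compared with Kolmogorov's kernel, using the Gaussian inequalities of Anderson [An] and Borell [Bo].

Section 4 treats the diffusive region. We use a long wave–short wave decomposition, as in [LWW] and in Nagaev's spectral method [N]. We first confine the velocity to a slowly growing ball, which creates a spectral gap even for $\gamma<1$.

Section 5 treats the remaining region, where diffusion and large excursions compete. The upper bound is a weighted energy estimate in the manner of Davies [D]. Its weight is the action itself, averaged in $(t,x)$ and flattened at small velocities. The lower bound combines a rearrangement of paths with chaining as in Aronson's work [Ar] and the change of measure of Donsker and Varadhan [DV]. Section 6 proves Theorem 3.

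## 2. Preliminary

### 2.1. The operator $L$

**Lemma 4.** (i) *If $g\in\mathcal D$ and $h=g-\langle g,\varphi\rangle\varphi$, then*
$$\mathcal E(g)=\mathcal E(h)\gtrsim\int|\nabla h|^2+\langle v\rangle^{2\gamma-2}h^2 .$$
*In particular $0<a<\infty$.*

(ii) *$W$ is radial, continuous and positive away from $0$, and it is convex if $\gamma\ge3/2$. Moreover*
$$W(u)\sim\frac{|u|^2}{4a}\quad(u\to0),\qquad W(u)\sim\frac{|u|^{2\gamma-2}}4\quad(|u|\to\infty).$$

*Proof.* (i) For $d=3$ this is [LWW, Lemma 2]. In general, $\mathcal E(h)$ controls the right side up to a multiple of the integral of $h^2$ over a fixed ball. If (i) failed, a normalized sequence with $\mathcal E(h)\to0$ would converge, weakly and in $L^2_{\rm loc}$, to a nonzero multiple of $\varphi$ orthogonal to $\varphi$. This is impossible.

(ii) Only $\gamma\ge3/2$ needs proof. Convexity follows by testing with $(\theta g_1^2+(1-\theta)g_2^2)^{1/2}$. Translates of a bump function give $W(u)\le C+\sup_{u+B_1}\psi$, so $W$ is finite, hence continuous. Jensen's inequality and $\psi\ge(1-\varepsilon)|v|^{2\gamma-2}/4-C_\varepsilon$ give the matching lower bound at infinity.

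If $|g|_2=1$, then (i) and $|v|\le\langle v\rangle^{2\gamma-2}$ give
$$\Big|\int vg^2\Big|\le2\sqrt{a\mathcal E(g)}+C\mathcal E(g).$$
This proves positivity and the lower bound at $0$. For the upper bound, normalize $\varphi+\tau h$, where $h$ is odd and nearly optimal in the definition of $a$, and let $\tau\to0$. ∎

It follows that for each $\varepsilon>0$ there is $\delta>0$ such that
$$W(p')\le(1+\varepsilon)W(p)\quad\text{if }|p'-p|\le\delta|p|. \tag{2.1}$$
In particular, for $t\ge1$ and $|y|\le2$,
$$tW((x+y)/t)\le(1+\varepsilon)tW(x/t)+C_\varepsilon. \tag{2.2}$$

### 2.2. The action

For a path $V$ on $[0,t]$ put $R_V=\max|V|$. By the Cauchy–Schwarz inequality,
$$|V(s)-V(s')|\le2\sqrt{tA(V)}. \tag{2.3}$$
Since $\frac14|V'|^2+W\ge|V'|\sqrt W$, a path with $R_V\ge1$ satisfies one of the following:
$$\text{(a) }\min|V|\ge R_V/2\ \text{ and }\ A(V)\gtrsim tR_V^{2\gamma-2};\qquad\text{(b) }A(V)\gtrsim R_V^\gamma+R_V^2/t. \tag{2.4}$$
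Among admissible paths, $\frac14\int|V'|^2$ is minimized by
$$m(s)=u+(w-u)b(s/t)+(v-u)b(1-s/t),\qquad b(s)=1-4s+3s^2 .$$
The minimum is $Q\approx(|v-u|^2+|w-u|^2)/t$.

*Proof of Theorem 2.* **Lower bounds.** Let $V$ be admissible and $A=A(V)$. Then $A\ge Q$ and $R\le3R_V$.

We claim that $R_V^\gamma\lesssim1+A$ implies $J\lesssim1+A$. For $\gamma\ge3/2$ this is Jensen's inequality. For $\gamma<3/2$, separating $|V|\le1$ from $|V|>1$ gives
$$|x|\lesssim\sqrt{tA}+\langle R_V\rangle^{3-2\gamma}A\lesssim\sqrt{tA}+(1+A)^{(3-\gamma)/\gamma},$$
which proves the claim.

Hence $Z\lesssim1+A$ in case (b). It remains to consider $R_V\le1$ and case (a). Outside $\mathcal F$ we have $R^2/t\lesssim Q\le A$. In case (a), $R\approx R_V$, so $R_V^{2\gamma}=(R_V^2/t)(tR_V^{2\gamma-2})\lesssim A^2$. Thus $Z\lesssim1+A$ in both cases. In $\mathcal F$, both cases give $tW(u)\lesssim A$: use Jensen's inequality if $R_V\le1$, and $|u|\approx|w|\approx R_V$ in case (a).

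**Upper bounds.** In $\mathcal F$ we have $|m-u|\le|u|/2$, so $S\le Q+CtW(u)$. It remains to prove $S\lesssim1+Z$ everywhere.

Fix bounded profiles $b_0,b_1\in H^1(0,1)$ with $\int|b_i|^{2\gamma-2}<\infty$ and
$$b_0(0)=1,\quad b_0(1)=0,\quad\textstyle\int b_0=0,\qquad b_1(0)=b_1(1)=0,\quad\int b_1=1 .$$
For instance, let them have finitely many zeros, all of an order $n>1/2$ with $n(2-2\gamma)<1$. On $[0,\tau]$, the path $p\,b_i(s/\tau)$ has action $\lesssim|p|^2/\tau+\tau W(p)$.

Use $b_0$ with $\tau=\min\{t/4,\langle w\rangle^{2-\gamma}\}$ to go from $w$ to $0$. The action is $\lesssim|w|^2/t+\langle w\rangle^\gamma$. Go from $0$ to $v$ by a reversed path of the same kind. In between, use $b_1$ with $p=x/\tau$, and rest at $0$ for the remaining time.

The choice $\tau=t/2$ costs $\lesssim|u|^2/t+tW(u)$. This suffices for $\gamma\ge3/2$. For $\gamma<3/2$ we have $tW(u)\lesssim|x|^2/t$, and the alternative choice $\tau=\min\{t/2,|x|^{(2-\gamma)/(3-\gamma)}\}$ costs $\lesssim|u|^2/t+|x|^{\gamma/(3-\gamma)}$. ∎

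**Lemma 5 (Stability).** *Given $\varepsilon>0$ and $\Lambda\ge1$, there is $\delta>0$ with the following property. Let $t\ge1$, $0<\sigma\le\Lambda t$ and $|w|^2\le\Lambda t\sigma$. Let $V$ be admissible for $(t,x,v,w)$, with $A(V)\le2\sigma$. If $|t'-t|\le\delta t$ and $|x'-x|\le\delta\sqrt{t\sigma}$, then some path $\tilde V$ admissible for $(t',x',v,w)$ satisfies*
$$A(\tilde V)\le A(V)+\varepsilon\sigma,\qquad\min|\tilde V|\le2\min|V|+1 .$$

*Proof.* Put $\kappa=\sqrt{\sigma/t}$, $n=|V|+\kappa$ and $N=\int_0^tn$. We first show that
$$\max n^3\lesssim\sigma N. \tag{2.5}$$
Clearly $\kappa^3\le\sigma N$. If $\min|V|\ge R_V/2$, then $N\ge tR_V/2$, while $R_V^2\lesssim t\sigma$ by (2.3). Otherwise $|V|$ crosses $[R_V/2,R_V]$ during an interval of some length $h$. Then $N\ge hR_V/2$ and $2\sigma\ge R_V^2/(16h)$. In both cases $R_V^3\lesssim\sigma N$, which proves (2.5).

Let $y=(t/t')x'-x$, so that $|y|\lesssim\delta N$. Define
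$$\theta(s)=N^{-1}\int_0^sn,\qquad\zeta=6y\,\theta(1-\theta)\theta' .$$
Then $\zeta$ vanishes at both ends, $\int\zeta=y$, and $|\zeta|\lesssim\delta n$. Also $|\zeta'|\lesssim\delta(n^2/N+|V'|)$, so $\int|\zeta'|^2\lesssim\delta^2\sigma$ by (2.5).

Where $|V|\ge\sqrt\delta\,\kappa$, we have $|\zeta|\lesssim\sqrt\delta\,|V|$ and (2.1) applies. Elsewhere $W(V+\zeta)\lesssim\delta\sigma/t$. Thus $A(V+\zeta)\le A(V)+\varepsilon\sigma/2$ for small $\delta$. The path $\tilde V(s)=(V+\zeta)(st/t')$ has the required properties. ∎

### 2.3. The Green function

Let $\beta$ be Brownian motion with generator $\Delta$. Let $\xi$ be $\beta$ started at $0$ and conditioned on $\beta_t=0$ and $\int_0^t\beta=0$. Kolmogorov's formula and the Feynman–Kac formula give
$$G(t,x,v,w)=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^de^{-Q}\;\mathbb E\exp\Big(-\int_0^t\psi(m+\xi)\,ds\Big). \tag{2.6}$$
Thus $G$ is positive and symmetric in $(v,w)$. It satisfies the Chapman–Kolmogorov equation, and
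$$G\lesssim t^{-2d}e^{Ct-Q}. \tag{2.7}$$
The solution operator is a contraction of $L^2$, because $\mathcal E\ge0$. Applying (2.7) on the first and last unit of time, we get $G\lesssim1$ for $t\ge1$.

For a ball $B$ containing $v$ and $w$, let $G_B$ be given by (2.6) with the expectation restricted to paths staying in $B$. A path that leaves $B$ does so in one of the two halves of $[0,t]$. Time reversal, the strong Markov property and $G\lesssim1$ therefore give, for $t\ge2$,
$$0\le G-G_B\lesssim e_B(v)+e_B(w),\qquad e_B(p)=\mathbb E_p\big[e^{-\int_0^\tau\psi(\beta)};\ \tau\le t/2\big], \tag{2.8}$$
where $\tau$ is the exit time from $B$.

### 2.4. The four regions

We write $O^*(1)$ for a quantity bounded by a power of $\log t$. If Theorem 1 fails, it fails along a sequence of points $(t,x,v,w)$. After passing to a subsequence, one of the following holds:

- **(I)** $t$ is bounded, or $t/S\to0$.
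- **(II)** $t\to\infty$, $S\lesssim t$, and $|w|^2/(t(1+S))\to\infty$.
- **(III)** $t\to\infty$, $|w|^2\lesssim t(1+S)$, and $S=O^*(1)$.
- **(IV)** $t\to\infty$, $|w|^2\lesssim tS$, $S\lesssim t$, and $S/(\log t)^j\to\infty$ for every $j$.

It is therefore enough to prove, along each such sequence and for every small $\varepsilon>0$, that
$$|\log(G/P)+S|\le C_0\varepsilon S+O(1), \tag{2.9}$$
where $C_0$ is a numerical constant. Other constants may depend on $\varepsilon$ and on the sequence.

## 3. In the initial layer and the free flight region

**Proposition 6.** *For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, for all $(t,x,v,w)$ and all admissible $V$,*
$$G\gtrsim t^{-2d}e^{-A_\varepsilon(V)},\qquad A_\varepsilon(V):=(1+\varepsilon)A(V)+C_\varepsilon\int_0^t\langle V\rangle^{-2}ds, \tag{3.1}$$
$$G\lesssim t^{-2d}e^{-(1-\varepsilon)S+C_\varepsilon t}. \tag{3.2}$$

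*Proof.* The Cameron–Martin space of $\xi$ consists of the differences $h=V-m$ with $V$ admissible. Its norm satisfies $\frac12|h|_{CM}^2=\frac14\int|V'|^2-Q$.

For a positive $r\in H^1(0,t)$, let $D_r$ be the set of paths bounded in modulus by $r(s)$. We first show that
$$\mathbb P(\xi\in D_r)\gtrsim\exp\Big(-C\int_0^t(r^{-2}+r'^2)\Big). \tag{3.3}$$
Anderson's inequality [An] says that adding an independent vector to a centered Gaussian vector cannot increase the probability of a closed symmetric convex set. Since $\beta$ is $\xi$ plus an independent random polynomial, it suffices to prove (3.3) for $\beta$.

The process $X=r\int_0^\cdot r^{-1}d\beta$ solves $dX=(r'/r)X\,ds+d\beta$. Moreover $X/r$ is a Brownian motion run with the clock $\int r^{-2}$, so $\mathbb P(X\in D_r)\gtrsim e^{-C\int r^{-2}}$. On $D_r$ the drift of $X$ is at most $|r'|$. Truncating it outside $D_r$, we obtain from Girsanov's theorem and the Cauchy–Schwarz inequality
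$$\mathbb P(X\in D_r)^2\le\mathbb P(\beta\in D_r)\,e^{C\int r'^2}.$$
This proves (3.3).

To prove (3.1), take $r=\delta\langle V\rangle$. For small $\delta$,
$$\psi(p+\zeta)\le(1+\varepsilon/2)W(p)+C_\varepsilon\langle p\rangle^{-2}\qquad(|\zeta|\le\delta\langle p\rangle).$$
Shift $\xi$ by $V-m$ in (2.6), and restrict the expectation to $D_r$. The linear term in the Cameron–Martin density is odd and $D_r$ is symmetric, so this term can only increase the expectation. Now (3.3) and $|r'|\le\delta|V'|$ give (3.1).

To prove (3.2), let $\varrho$ be the Cameron–Martin distance from $\xi$ to $D_1$, and let $\pi_1=\mathbb P(\xi\in D_1)\gtrsim e^{-Ct}$. Borell's inequality [Bo] gives
$$\mathbb P\big(\varrho>\sqrt{2\log(1/\pi_1)}+r\big)\le e^{-r^2/2}\qquad(r\ge0).$$
Hence $\mathbb Ee^{(1-\varepsilon)\varrho^2/2}\lesssim e^{C_\varepsilon t}$. If $\xi=h+\zeta$ with $\zeta\in D_1$, then $\psi(m+\xi)\ge(1-\varepsilon)W(m+h)-C_\varepsilon$. Therefore
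$$Q+\int_0^t\psi(m+\xi)\ge(1-\varepsilon)\big(S-\tfrac12\varrho^2\big)-C_\varepsilon t .$$
Inserting this in (2.6) proves (3.2). ∎

**Region (I).** Since $1\le t^{2d}P\le e^{Ct}$, Proposition 6 gives $|\log(G/P)+S|\le\varepsilon S+C_\varepsilon(1+t)$. This implies (2.9).

**Region (II).** Here $P=t^{-2d}$. Take an admissible $V$ with $A(V)\le S+1$. By (2.3), $|V-w|=o(|w|)$. Thus $\int\langle V\rangle^{-2}\to0$, and (3.1) gives the lower bound. We also get $tW(w)\lesssim1+S$.

Since $Q\le S$, we likewise have $|m-w|=o(|w|)$, and so $S\le Q+(1+\varepsilon)tW(w)$. For small $\delta$, we have $\psi\ge(1-\varepsilon)W(w)$ on $B=w+B_{\delta|w|}$. Hence $G_B\lesssim t^{-2d}e^{-(1-2\varepsilon)S}$.

By (2.8) and the Gaussian bound for exit times, $G-G_B\lesssim e^{-c|w|^2/t}$. Now $|w|^2/t\gg1+S$, and
$$(|w|^2/t)^2\gtrsim(|w|^2/t)\,tW(w)\gtrsim t^\gamma .$$
Thus $G-G_B\lesssim t^{-2d}e^{-S}$, and (2.9) follows.

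## 4. In the diffusive region

### 4.1. The diffusion wave

**Proposition 7.** *Fix $j$. As $t\to\infty$, uniformly for $|v|,|w|,|x|/\sqrt t\le(\log t)^j$,*
$$G=(1+o(1))\,\frac{\varphi(v)\varphi(w)}{(4\pi at)^{d/2}}\exp\Big(-(1+o(1))\frac{|x|^2}{4at}\Big).$$

*Proof.* Let $B=B_\rho$, where $\rho^\gamma=(\log t)^{j(2+\gamma)+2}$. The right side is $e^{-o(\rho^\gamma)}$, so errors of size $e^{-c\rho^\gamma}$ are negligible.

**Step 1: Velocity cutoff.** The function $h=e^{\Phi/4}$ satisfies
$$Lh=\tfrac3{16}(4\Delta\Phi-|\nabla\Phi|^2)h\le C\varphi .$$
By Itô's formula and $L\varphi=0$, we have $e_B(p)\,h|_{\partial B}\le h(p)+Ct\varphi(p)$. Thus (2.8) gives $G-G_B\lesssim e^{-c\rho^\gamma}$.

**Step 2: Spectrum.** Let $H$ be $-L$ on $B$ with Dirichlet conditions. Let $\mu_0<\mu_1$ be its first two eigenvalues and $\varphi_B>0$ its normalized ground state.

Testing with a cutoff of $\varphi$ gives $0\le\mu_0\lesssim e^{-c\rho^\gamma}$. Lemma 4(i) and the min–max principle give $\mu_1\gtrsim\rho^{-2}$. Applied to $\varphi_B$, the same lemma gives $\varphi_B-\varphi=O(e^{-c\rho^\gamma})$ in $L^2(B)$. Interior elliptic estimates, whose constants are polynomial in $\rho$, give the same bound pointwise on $B_{\rho/2}$.

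For $z\in\mathbb C^d$, the operator $T_z(s)=e^{s(-H+z\cdot v)}$ has the symmetric kernel
$$T_z(s;v,w)=\int e^{z\cdot y}G_B(s,y,v,w)\,dy .$$
For $|z|\le c\rho^{-3}$, the perturbation $z\cdot v$ is small in norm compared with the gap of $H$. Analytic perturbation theory [K, Chapter VII] and rotation invariance give a simple eigenvalue
$$\lambda(z)=-\mu_0+a_B\,z\cdot z+O(\rho^7|z|^3),$$
with projection $\varphi_B\otimes\varphi_B+O(\rho^3|z|)$. On the complementary subspace, $T_z(s)$ has norm $\lesssim e^{-cs/\rho^2}$ for $s\ge\rho^2$. This follows by integrating the resolvent along a sector with vertex $-\mu_1/2$.

The second-order coefficient is
$$a_B=\sup_{g\in H^1_0(B),\ g\text{ odd}}\frac{|\int v\varphi_Bg|^2}{\mathcal E(g)-\mu_0|g|_2^2}.$$
For such $g$ we have $\mathcal E(g)\gtrsim\rho^{-2}|g|_2^2$. Hence replacing $\varphi_B$ by $\varphi$ and $\mu_0$ by $0$ changes the supremum by $o(1)$. By density, $a_B\to a$.

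Put $k=x/(2a_Bt)=t^{-1/2}O^*(1)$ and $z=k+i\eta$. Then
$$G_B(t,x,v,w)=(2\pi)^{-d}\int e^{-z\cdot x}\,T_z(t;v,w)\,d\eta. \tag{4.1}$$

**Step 3: Long waves, $|\eta|\le t^{-2/5}$.** Take $s=\rho^{3+\gamma}$. A path in $B$ has displacement at most $\rho s$, so $|T_z(s;v,p)-T_0(s;v,p)|\le o(1)\,T_0(s;v,p)$. By (2.7) at time one and the spectral gap,
$$T_0(s;v,\cdot)=e^{-\mu_0s}\varphi_B(v)\varphi_B+O_{L^2}(e^{-c\rho^{1+\gamma}}).$$
Consequently $T_z(s;v,\cdot)=\varphi(v)(\varphi_B+o_{L^2}(1))$, and similarly for $w$. Writing $T_z(t)=T_z(s)T_z(t-2s)T_z(s)$ and using $t\rho^7|z|^3\to0$, we find
$$e^{-z\cdot x}T_z(t;v,w)=(1+o(1))\,\varphi(v)\varphi(w)\exp\Big(-\frac{|x|^2}{4a_Bt}-a_Bt|\eta|^2\Big).$$
Integration in $\eta$ gives the asserted main term.

**Step 4: Short waves, $|\eta|>t^{-2/5}$.** By (2.6), $G_B(1,y,p,p')\ge c$ for $y,p,p'\in B_1$. Separating this constant part of the kernel, we obtain
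$$|T_z(1;p,p')|\le T_k(1;p,p')-\kappa\,\mathbf 1_{B_1}(p)\mathbf 1_{B_1}(p'),\qquad\kappa=ct^{-4/5}.$$
The right side is a nonnegative symmetric kernel, so its operator norm is the supremum of its quadratic form over unit vectors.

The top eigenfunction of the self-adjoint operator $T_k(1)$ is $\varphi_B+o(1)$. If $g_\perp$ is the component of $g$ orthogonal to it, then $|g|_2\lesssim|g_\perp|_2+|\int_{B_1}g|$. The quadratic form is therefore at most
$$e^{\lambda(k)}|g|_2^2-c\rho^{-2}|g_\perp|_2^2-\kappa\Big(\int_{B_1}g\Big)^2\le(e^{\lambda(k)}-c\kappa)|g|_2^2 .$$
Since $\lambda(k)\le O^*(1)/t$, the norm of $T_z(1)$ is at most $1-ct^{-4/5}$.

By Plancherel's theorem and (2.7), $\int|T_z(1;v,\cdot)|_2^2\,d\eta\lesssim1$. Writing $T_z(t)=T_z(1)T_z(t-2)T_z(1)$, we see that the short waves contribute $O(e^{-ct^{1/5}})$ to (4.1). This is negligible. ∎

### 4.2. Region (III)

Let $V$ be admissible with $A(V)\le S+1$. By (2.3), $R_V^2\lesssim t(1+S)$. Either alternative in (2.4) then gives $R_V^\gamma\lesssim1+S=O^*(1)$. Also $|x|^2\lesssim t\langle R_V\rangle^4A(V)=tO^*(1)$. So Proposition 7 applies, and $P=t^{-d/2}$. It remains to prove that
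$$(1-\varepsilon)X-O(1)\le S\le(1+\varepsilon)X+O(1),\qquad X=\frac{|v|^\gamma+|w|^\gamma}{2\gamma}+\frac{|x|^2}{4at}. \tag{4.2}$$
Put $I(p)=\int_1^{\max(1,|p|)}\sqrt{W(r)}\,dr$. Then $I(p)\sim|p|^\gamma/(2\gamma)$ at infinity.

Fix a small $u_0>0$. The set $\{|V|>u_0\}$ has measure $O^*(1)$ and carries a displacement $O^*(1)$. In particular $V$ visits $B_1$, so the times with $|V|\ge1$ contribute at least $I(v)+I(w)$ to the action. By the Cauchy–Schwarz inequality, the times with $|V|\le u_0$ contribute at least $(1-\varepsilon)|x|^2/(4at)-o(1)$. This proves the lower bound in (4.2).

For the upper bound, descend radially from $w$ to the closed unit ball with $|V'|=2\sqrt{W(V)}$, and reach $v$ by a reversed path of the same kind. These pieces have action $I(v)+I(w)$, and their duration and displacement are $O^*(1)$. In between, move with the constant velocity that makes the path admissible, using two transitions of unit duration. This costs $(1+o(1))|x|^2/(4at)+O(1)$. Thus (4.2) holds, and (2.9) follows.

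### 4.3. A lower bound at bounded velocities

**Lemma 8.** *Given $\varepsilon>0$, there is $u_0>0$ such that, for all large $s$,*
$$G(s,y,p',p)\gtrsim s^{-d/2}e^{-(1+\varepsilon)sW(y/s)}\qquad(p,p'\in B_1,\ |y|\le u_0s).$$
*If $\gamma\ge3/2$, then $u_0$ may be taken arbitrarily large.*

*Proof.* Let $M$ be large, $n=\max\{1,\lceil|y|^2/(Ms)\rceil\}$ and $T=s/n$. Then $|y|/n\le\sqrt{MT}$. Also $T$ is large when $s$ is large and $u_0$ is small.

Apply the Chapman–Kolmogorov equation with $n$ steps. Restrict the intermediate velocities to $B_1$, and the $i$-th position to $iy/n+B_{\sqrt T}$. By Proposition 7,
$$G(s,y,p',p)\ge T^{-d/2}\exp\Big(-C_\varepsilon n-(1+\varepsilon/3)\frac{|y|^2}{4as}\Big),$$
with $C_\varepsilon$ independent of $M$. Choosing $M$ large, and then $u_0$ small, proves the first assertion.

Now let $\gamma\ge3/2$. By compactness it suffices to prove $\liminf s^{-1}\log G\ge-W(u)$ whenever $s\to\infty$ and $y/s\to u\ne0$. Given $\delta\in(0,1/2)$, choose a smooth $g>0$, proportional to $e^{-|p|^2}$ outside a ball, such that
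$$|g|_2=1,\qquad\mathcal E(g)\le W(u)+\delta,\qquad\Big|\int pg^2-u\Big|\le\delta .$$
Such a $g$ is obtained by approximating the modulus of a near minimizer in $\mathcal D$.

Let $Y$ be the stationary ergodic diffusion with generator $\Delta+2\nabla\log g\cdot\nabla$. For Borel sets $\Gamma$, Girsanov's theorem gives
$$\int_\Gamma g(q')g(q)\,G(s',z,q',q)\,dz\,dq'\,dq=\mathbb E\Big[e^{\int_0^{s'}(Lg/g)(Y)};\ \Big(\int_0^{s'}Y,\,Y_{s'},\,Y_0\Big)\in\Gamma\Big].$$
The stationary mean of $Lg/g$ is $-\mathcal E(g)$. Take $s'=(1-\delta)s$ and $r$ large. By the ergodic theorem, $G(s',\cdot)$ has mass $\gtrsim e^{-s(W(u)+2\delta)}$ on the set $\{|z-s'u|\le2\delta s,\ |q|,|q'|\le r\}$.

Attach an interval of length $\delta s/2$ at each end. These intervals must supply a displacement $O(\delta s)$. By (3.1), applied to a constant path with two unit transitions, each contributes a factor at least $e^{-C\delta s}$ for large $s$. Here $C$ does not depend on $\delta$ or $r$. Letting $\delta\to0$ completes the proof. ∎

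## 5. In the intermediate region

This section treats Region (IV). We write $\sigma=S(t,x,v,w)$. Since $\log P=o(\sigma)$, powers of $t$ are negligible.

### 5.1. A weighted coercivity estimate

**Lemma 9.** *Let $\varepsilon\in(0,1)$ and $\Lambda\ge1$, and let $\rho$ be sufficiently large. Suppose that $\ell(p)=k\cdot p-\lambda$ satisfies $\lambda\le\Lambda$ and $\ell\le(1-\varepsilon)W$ on $B_{\rho^4}$. If $q\le\ell$ on $B_\rho$ and $q\le(1-\varepsilon)W$ outside $B_{\rho/2}$, then*
$$\int qg^2\le\mathcal E(g)+e^{-c\rho^\gamma}|g|_2^2\qquad(g\in\mathcal D).$$

*Proof.* Here $o(1)$ refers to $\rho\to\infty$. We first prove
$$\int qg^2\le(1-\varepsilon/2)\,\mathcal E(g) \tag{5.1}$$
when $g$ is supported either outside $B_{\rho/2}$ or in $B_\rho$. The first case follows from $\psi\sim W$. In the second, normalize $|g|_2=1$.

If $\gamma\ge3/2$, put $u=\int pg^2$. Then $\int\ell g^2=\ell(u)\le(1-\varepsilon)W(u)\le(1-\varepsilon)\mathcal E(g)$.

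If $\gamma<3/2$, the hypothesis at $|p|=\rho^4$ gives $|k|=o(\rho^{2\gamma-3})$. At $p=2ak/(1-\varepsilon)$ it gives $\lambda\ge(1-o(1))a|k|^2/(1-\varepsilon)$. Write $g=b\varphi+h$ with $h\perp\varphi$. Then $g^2=2b\varphi g-b^2\varphi^2+h^2$, and $|k\cdot p|\le o(1)\langle p\rangle^{2\gamma-2}$ on $B_\rho$. By Lemma 4(i),
$$\int k\cdot p\,g^2=2b\int k\cdot p\,\varphi g+\int_{B_\rho}k\cdot p\,h^2\le2|k|\sqrt{a\mathcal E(g)}+o(1)\mathcal E(g).$$
By Young's inequality this is at most $\lambda+(1-\varepsilon/2)\mathcal E(g)$. This proves (5.1).

For general $g$, take $\chi_1^2+\chi_2^2=1$ with $\chi_1$ supported in $B_\rho$, $\chi_2=0$ on $B_{\rho/2}$, and $|\nabla\chi_i|\lesssim1/\rho$. Writing again $g=b\varphi+h$, we get
$$\mathcal E(\chi_1g)+\mathcal E(\chi_2g)-\mathcal E(g)\lesssim\rho^{-2}\int_{B_\rho\setminus B_{\rho/2}}g^2\lesssim\rho^{-2\gamma}\mathcal E(g)+e^{-c\rho^\gamma}|g|_2^2 .$$
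Apply (5.1) to $\chi_1g$ and $\chi_2g$, and add. ∎

### 5.2. The upper bound

**Step 1: The averaged action.** Take $\delta$ from Lemma 5, with $\Lambda$ large enough for the sequence. Put $T=\delta t/12$ and $Y=\delta\sqrt{t\sigma}/12$. For $(s,y,p)\in\mathbb R^{1+2d}$ let
$$U(s,y,p)=\min\Big\{\sigma,\ \inf_{|s_0|<3T,\ s_0<s,\ |y_0|<3Y}S(s-s_0,y-y_0,p,w)\Big\}.$$
This function is upper semicontinuous. It vanishes when $|s|<3T$, $|y|<3Y$ and $p=w$. By Lemma 5, it is at least $(1-\varepsilon)\sigma$ when $|s-t|<3T$, $|y-x|<3Y$ and $p=v$.

Extending a path with constant acceleration $b$ shows that
$$U(s+h,\,y+hp+\tfrac12h^2b,\,p+hb)\le U(s,y,p)+\int_0^h\big(\tfrac14|b|^2+W(p+rb)\big)dr. \tag{5.2}$$
Let $\omega$ be a standard mollifier in $(s,y)$, scaled to have support in $\{|s|\le T,\ |y|\le Y\}$. Set $\Sigma_1=\omega*U$ and $\Sigma=\omega*\Sigma_1$. Both functions take values in $[0,\sigma]$ and satisfy (5.2). Their $s$-derivatives are $O(\sigma/t)$ and their $y$-gradients are $O(\sqrt{\sigma/t})$, so all of these are bounded.

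It follows from (5.2) that both functions are locally Lipschitz in $p$ as well. Differentiating (5.2) and optimizing in $b$ gives, almost everywhere,
$$\partial_s\Sigma+p\cdot\nabla_y\Sigma+|\nabla_p\Sigma|^2\le W(p), \tag{5.3}$$
and the same for $\Sigma_1$. In particular $|\nabla_p\Sigma|+|\nabla_p\Sigma_1|\lesssim\langle p\rangle^{\gamma+1}$. We also have
$$\Sigma(s,0,w)=0\quad(|s|<T),\qquad\Sigma(s,x,v)\ge(1-\varepsilon)\sigma\quad(|s-t|<T). \tag{5.4}$$

**Step 2: Small velocities.** Put
$$\rho=(\log t)^{2/\gamma},\qquad\Sigma_0(s,y)=\Sigma(s,y,0),\qquad k=\nabla_y\Sigma_0,\qquad\lambda=-\partial_s\Sigma_0 .$$
For $|p|\le\rho^4$ we have $\Sigma_1(s,y,p)-\Sigma_1(s,y,0)=O^*(1)$. Letting derivatives fall on the second mollifier, we obtain
$$|\partial_s\Sigma+p\cdot\nabla_y\Sigma-(k\cdot p-\lambda)|\le O^*(1)\Big(\frac1t+\frac{|p|}{\sqrt{t\sigma}}\Big)\le\varepsilon W(p)+\nu ,$$
where $\nu=O^*(1)/t=o(\sigma/t)$. The last inequality uses $W(p)\gtrsim|p|^2\langle p\rangle^{-4}$. Thus (5.3) gives
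$$k\cdot p-\lambda+|\nabla_p\Sigma|^2\le(1+\varepsilon)W(p)+\nu\qquad(|p|\le\rho^4). \tag{5.5}$$
Adding the inequalities at $p$ and $-p$, and using $\lambda\lesssim\sigma/t$, we find $|\nabla_p\Sigma|^2\lesssim W+\sigma/t$ on $B_{\rho^4}$. Integration along rays yields
$$|\Sigma-\Sigma_0|^2\lesssim|p|^2\big(W(p)+\sigma/t\big)\qquad(1\le|p|\le\rho^4). \tag{5.6}$$

**Step 3: The weight.** Let $\chi(p)$ equal $1$ on $B_\rho$, equal $0$ outside $B_{\rho^2}$, and equal $2-\log|p|/\log\rho$ in between. Define
$$\theta=(1-3\varepsilon)\big(\chi\Sigma_0+(1-\chi)\Sigma\big),\qquad q=\partial_s\theta+p\cdot\nabla_y\theta+|\nabla_p\theta|^2 .$$
On $B_\rho$ we have $q=(1-3\varepsilon)(k\cdot p-\lambda)$. Outside $B_{\rho^2}$ we have $q\le(1-3\varepsilon)W$, by (5.3). In between, Young's inequality gives
$$q\le(1-3\varepsilon)\big[\chi(k\cdot p-\lambda)+(1-\chi)W\big]+C_\varepsilon|\nabla\chi|^2|\Sigma-\Sigma_0|^2 .$$
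By (5.6), the last term is $O((\log\rho)^{-2})(W+\sigma/t)$.

Together with (5.5), these bounds show that for almost every $(s,y)$, the function $q-o(\sigma/t)$ satisfies the hypotheses of Lemma 9 with $\ell=(1-3\varepsilon)(k\cdot p-\lambda-\nu)$.

If $f$ solves (1.1) and $g=e^\theta f$, then
$$\frac12\frac d{ds}\|g\|^2=\iint qg^2\,dp\,dy-\int\mathcal E(g)\,dy\le\big(o(\sigma/t)+e^{-c\rho^\gamma}\big)\|g\|^2 .$$
To justify the computation, carry it out for smooth nonnegative data with Dirichlet conditions on a large velocity ball. Then let the ball increase and use monotone convergence.

We have $te^{-c\rho^\gamma}\to0$ and $\theta-(1-3\varepsilon)\Sigma=O^*(1)$. Therefore, for $0\le s_1\le s_2\le t$,
$$\|e^{(1-3\varepsilon)\Sigma(s_2)}f(s_2)\|\le e^{o(\sigma)}\|e^{(1-3\varepsilon)\Sigma(s_1)}f(s_1)\|. \tag{5.7}$$

**Step 4: The pointwise estimate.** Let $h=t^{-j}$, and put
$$g_1(y,p)=G(h,y,p,w),\qquad g_2(y,p)=G(h,x-y,v,p).$$
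Then $G(t,x,v,w)$ is the inner product of $g_2$ with the evolution of $g_1$ over time $t-2h$. By (2.7), each $g_i$ has norm at most $t^C$. Outside the set where the corresponding $Q$ is at most $t^2$, its norm is at most $t^Ce^{-t^2/2}$.

Since $|v|+|w|\lesssim t$, these two sets lie within distance $O(t^{1-j/2})$ of $(0,w)$ and $(x,v)$, respectively. The Lipschitz constant of $\Sigma$ there is bounded by a power of $t$ independent of $j$. For large $j$, (5.4) and $0\le\Sigma\le\sigma\lesssim t$ therefore give
$$\|e^{(1-3\varepsilon)\Sigma(h)}g_1\|\le t^C,\qquad\|e^{-(1-3\varepsilon)\Sigma(t-h)}g_2\|\le t^Ce^{-(1-4\varepsilon)\sigma}.$$
By (5.7), $\log G\le-(1-4\varepsilon)\sigma+o(\sigma)$.

### 5.3. The lower bound

Fix a constant $\rho>3$ such that $C_\varepsilon\langle p\rangle^{-2}\le\varepsilon W(p)$ for $|p|\ge\rho/3$, with $C_\varepsilon$ as in (3.1). Then $A_\varepsilon\le(1+2\varepsilon)A$ for paths avoiding $B_{\rho/3}$.

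Take an admissible path with action at most $\sigma+1$. If it avoids $B_{\rho/3}$, then (3.1) gives the desired bound. Otherwise Lemma 5 provides a path $V$ that is admissible for $((1-\delta)t,x,v,w)$, meets $B_\rho$, and has $A(V)\le(1+2\varepsilon)\sigma$. We rearrange this path, using the spare time $\delta t$.

**Step 1: Selecting pieces.** Let $\rho_1\ge2\rho$ be a large constant. Retain those components of $\{|V|>\rho\}$ that contain an endpoint of the time interval or on which $|V|$ reaches $\rho_1$. Each retained interior component has action $\gtrsim\rho_1^\gamma$. So at most $2+C\sigma\rho_1^{-\gamma}$ components are retained. On the remaining set $E$ of times, $|V|\le\rho_1$.

If $\gamma\ge3/2$, put $E_0=E$, and use Lemma 8 with $u_0=2\rho_1$.

If $\gamma<3/2$, take a small $u_0$ in Lemma 8 and put $E_0=E\cap\{|V|\le u_0/2\}$. The displacement $y_1=\int_{E\setminus E_0}V$ satisfies $|y_1|\lesssim\sigma$. We produce it by one additional piece, with constant velocity of large modulus $r$ and duration $|y_1|/r$. For this piece $A_\varepsilon\lesssim\sigma(W(r)+r^{-2})/r$. The factor multiplying $\sigma$ tends to $0$ as $r\to\infty$, because $\gamma<3/2$.

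**Step 2: Joining the pieces.** We join pieces by quadratic paths of unit duration and zero displacement. Each connection has $A_\varepsilon\le C(\rho,\varepsilon)$, except the two adjacent to the additional piece, whose cost also depends on $r$.

Form a path $V_1$ that starts at $w$. It runs through the initial component, if there is one, then through all retained interior components and the additional piece. It ends with a unit connection to an arbitrary $p_1\in B_1$, with arbitrary displacement $z_1\in B_1$.

Form a path $V_2$ that starts at an arbitrary $p_2\in B_1$ with a unit connection of arbitrary displacement $z_2\in B_1$. It then follows the terminal component, if there is one, and ends at $v$.

Recall that $\sigma\to\infty$ and $\sigma\lesssim t$. Choose first $\rho_1$ and then $r$ large. Then the connections and the additional piece have total cost at most $\varepsilon\sigma$ and total duration at most $\delta t/2$. Consequently
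$$A_\varepsilon(V_1)+A_\varepsilon(V_2)\le(1+2\varepsilon)\Big(A(V)-\int_EW(V)\Big)+\varepsilon\sigma .$$

**Step 3: The middle interval.** The time left between $V_1$ and $V_2$ is some $t_0\ge|E_0|+\delta t/2$. The displacement left is $y_0-z_1-z_2$, where $y_0=\int_{E_0}V$. It has modulus at most $u_0t_0$. Jensen's inequality gives
$$t_0W(y_0/t_0)\le(1+\varepsilon)\int_{E_0}W(V).$$
For $\gamma\ge3/2$ this uses the convexity of $W$ and $W(0)=0$. For $\gamma<3/2$ it uses $W(p)\sim|p|^2/(4a)$ and the smallness of $u_0$.

Finally, apply the Chapman–Kolmogorov equation, integrating over $p_1,p_2,z_1,z_2\in B_1$. Use (3.1) for $V_1$ and $V_2$, and Lemma 8 with (2.2) for the middle interval. The result is
$$G\ge t^{-C}e^{-(1+C_0\varepsilon)\sigma}.$$
This proves (2.9) in Region (IV) and completes the proof of Theorem 1. ∎

## 6. Pointwise estimates of the solution

We prove Theorem 3 using two elementary inequalities:
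$$J\lesssim1+tW(u)+|u|^\gamma,\qquad|u|^\gamma\lesssim1+|u|^2/t+J. \tag{6.1}$$
Both are clear for $|u|\le1$, so let $|u|\ge1$. For $\gamma\ge3/2$, the first is trivial and the second follows from $(|u|^2/t)J\approx|u|^{2\gamma}$. For $\gamma<3/2$, the first follows from $|x|\approx tW(u)|u|^{3-2\gamma}$. The second is clear if $t\le1$. If $t\ge1$, then $J=|x|^{\gamma/(3-\gamma)}$ and $|u|^\gamma=(|u|^2/t)^{\gamma/3}J^{1-\gamma/3}$.

**Upper bounds for $t\ge1$.** In $\mathcal F\cap\{\langle w\rangle^2<t\}$ we have $R\approx|u|\lesssim\sqrt t$. Hence $|u|^\gamma\lesssim1+tW(u)$, and (6.1) gives $Z\lesssim1+tW(u)$. So $1+S\approx1+Z$ whenever $\langle w\rangle^2<t$. By Theorem 2, for every $\varepsilon>0$ there is $c>0$ with
$$Pe^{-\varepsilon S}\lesssim t^{-d/2}e^{-cZ}+t^{-2d}e^{-c(Q+tW(u))}\mathbf 1_{\mathcal F}. \tag{6.2}$$
View these terms as kernels on $L^2_v$. The first has Hilbert–Schmidt norm $\lesssim t^{-d/2}e^{-cJ}$. By Schur's test, the second has operator norm $\lesssim t^{-3d/2}e^{-ctW(u)}$.

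Replacing $x$ by $x-y$ with $|y|\le1$ changes the exponents only by constant factors and additive constants. Thus Theorem 1 gives the upper bound in (2).

For (1), Jensen's inequality gives $S\ge tW(u)$. Hence $G\lesssim e^{-(1-2\varepsilon)tW(u)}Pe^{-\varepsilon S}$, and we use (6.2) and (2.2).

For (3), multiply (6.2) by $e^{-\alpha\langle w\rangle^\gamma}$. By (6.1), and since $|v|\approx|w|\approx|u|$ in $\mathcal F$, both terms are then $\lesssim t^{-d/2}e^{-c(J+|u|^\gamma+|v|^\gamma+|w|^\gamma)}$. The Hilbert–Schmidt bound finishes the proof.

**Lower bounds for $t\ge1$.** Take $f_0$ proportional to $\mathbf 1_{B_1}(y)\mathbf 1_{p+B_r}(w)$, and evaluate $f$ for $v\in p+B_r$. We make three choices.

With $p=0$ and $r=1$, Theorems 1 and 2 give
$$N_\alpha\gtrsim t^{-d/2}e^{-C(J+|u|^2/t)}. \tag{6.3}$$

With $p=u$ and $r=1$, modify the constant path $u$ by a bounded amount on intervals of length $1/2$ at both ends. This shows $S(t,x-y,v,w)\le(1+\varepsilon)tW(u)+C_\varepsilon$. Hence
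$$N_\alpha\gtrsim t^{-2d}e^{-(1+\varepsilon)^2tW(u)-C\alpha|u|^\gamma}, \tag{6.4}$$
and $t^{-2d}$ may be replaced by $t^{-d/2}$ if $|u|\le1$. For $\gamma\ge3/2$ and $|u|\ge1$, powers of $t$ are absorbed because $tW(u)\gtrsim t$. This proves (1).

With $p=u$ and $r=\sqrt t$, where $|u|\ge10\sqrt t$, the points $(t,x-y,v,w)$ lie in $\mathcal F$ and have $Q\lesssim1$. Hence
$$N_0\gtrsim t^{-3d/2}e^{-CtW(u)}. \tag{6.5}$$

Now let $\gamma<3/2$. If $|u|^2/t\le1+J$, use (6.3). Otherwise $|u|\ge1$, $J=|x|^{\gamma/(3-\gamma)}$ and $t\le|x|^{(2-\gamma)/(3-\gamma)}$. These imply $tW(u)+\log t\lesssim J$, and we use (6.4). This proves (3) and the first term of (2). The second term of (2) is (6.5) if $|u|\ge10\sqrt t$. Otherwise $J\lesssim1+tW(u)$ by (6.1), and it follows from the first term.

**The case $t\le1$.** Here $tW(u)\lesssim Z$. Theorems 1 and 2, together with (6.1), give
$$G(t,x,v,w)\,e^{-\alpha\langle w\rangle^\gamma}\lesssim t^{-2d}e^{-cQ}e^{-c(tW(u)+\alpha|u|^\gamma)}.$$
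The kernel $t^{-2d}e^{-cQ(t,x-y,v,w)}$ has integral $\lesssim1$ in $(y,w)$ and integral $\lesssim t^{-3d/2}$ in $v$. By Schur's test, it maps $L^2_{y,w}$ to $L^2_v$ with norm $\lesssim t^{-3d/4}$. Finally $|x-y|/t\ge\bar u$ for $|y|\le1$, and $W$ is either bounded or comparable to an increasing function. This proves (4). ∎
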